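# The universal Toda bracket as a natural extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagave associated to a ring spectrum with $n$-sparse homotopy a Mac Lane cohomology class that determines the $(n+2)$-fold Toda brackets and the first obstruction to realizing a module. We give a short proof of his theorem. The obstruction is a Yoneda extension built by attaching cells. If one attaches a cell along every available map, this extension becomes a functor of the module, and an extension of functors is a Mac Lane cohomology class. Both properties of the class then follow by comparing chain maps.

## 1. Introduction

**Previous results.** Universal triple Toda brackets were introduced by Baues and Dreckmann [BD]. Benson, Krause and Schwede [BKS] developed an obstruction theory for realizing modules. For a differential graded algebra over a field, they showed that one Hochschild class determines the first obstruction. Granja and Hollander [GH] treat the higher obstructions in that setting.

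For a ring spectrum $R$ with $\pi_*R$ concentrated in degrees divisible by $n$, Sagave [S, Theorem 8.1] constructed a class
$$\gamma_R\in \mathrm{HML}^{n+2,-n}_{n\text{-sp}}(\pi_*R).$$
He proved that it evaluates to the $(n+2)$-fold matric Toda brackets, and that $\mathrm{id}_M\cup\gamma_R$ is the realizability obstruction $\kappa_{n+2}(M)$. The case $n=1$ applies to every ring spectrum and is [S, Theorem 1.1]. The triple bracket is studied further in [BM] and [Mu]. For general $n$ I know of no proof other than Sagave's.

His proof builds a cocycle from a coherent system of cubes in mapping spaces. It uses the homotopy addition theorem to prove the cocycle identity and independence of choices. It then glues cubes into filtered objects to compare two definitions of Toda brackets, and finally passes from brackets to obstructions.

**What is new.** We start from the obstruction. We construct a single exact sequence of functors, defined on all sparse modules, whose value at each $M$ represents $\kappa_{n+2}(M)$ up to a fixed sign. The class $\gamma$ is defined to be the class of this extension.

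The proof needs no mapping spaces, no coherent homotopies and no second definition of Toda brackets. Thus Sections 5 and 6 and the appendix of [S] are replaced by Section 4 below. The obstruction theory for extending Postnikov systems and the uniqueness of filtered objects are also unnecessary. The argument works in any stable model category and uses no result of [S]. Section 6, which is not part of the proof, checks that our class is Sagave's.

**Tools and credit.** We use two standard tools.

* The homotopy category of a stable model category is triangulated. A cofibration $A\to B$ of cofibrant objects gives a distinguished triangle $\Sigma^{-1}(B/A)\to A\to B\to B/A$. This triangle is natural in commutative squares and is preserved by left Quillen functors [H, Chapters 6–7].
* The *comparison theorem*: a complex of projectives augmented to $M$ maps to any resolution of $M$ over $\mathrm{id}_M$, uniquely up to chain homotopy [W, 2.2.6–2.2.7]. The source need not be exact.

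Attaching all possible cells is the device of Quillen's small object argument and of Stover's resolutions [St]. The description of Mac Lane cohomology by extensions of functors is due to Jibladze and Pirashvili [JP]. Sagave observed in [S, Remark 2.14] that it turns the cup product into evaluation. Lemma 1(a) is essentially [BKS, Lemma A.12]. Lemma 4 combines the standard existence argument for brackets (compare [S, §4]) with Shipley's cone construction [Sh, Lemma A.4]. We include proofs of all the facts we need from these sources.

## 2. Definitions and statement

Let $\mathcal C$ be a stable model category, with functorial factorizations as in [H]. Let $N$ be a compact object of $\mathrm{Ho}(\mathcal C)$. Put
$$\pi_rY=[\Sigma^rN,Y],\qquad \pi Y=\pi_*Y,\qquad \Lambda=\pi N.$$
The main example is $\mathcal C=\mathrm{Mod}\text{-}R$ and $N=R$, for a ring spectrum $R$.

Modules are graded right $\Lambda$-modules, and $M[t]_r=M_{r-t}$. Fix $n\ge1$. A module is *sparse* if it is concentrated in degrees divisible by $n$. **We assume that $\Lambda$ is sparse.** All congruences are modulo $n$.

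An object is *free* if it is a sum of suspensions of $N$. For free $P$ we have $[P,Y]=\mathrm{Hom}_\Lambda(\pi P,\pi Y)$, so we identify free objects with free modules. We often use the same letter for a map, its suspensions, and its effect on $\pi$. No signs are hidden in this abbreviation.

### Mac Lane cohomology

Let $\mathcal F$ be a skeleton of the category of finitely generated sparse free modules. A $j$-cochain assigns to each string $P_0\xleftarrow{f_1}\cdots\xleftarrow{f_j}P_j$ in $\mathcal F$ a map
$$c(f_1,\dots,f_j)\colon P_j\to P_0[-n],$$
which is zero if some $f_i$ is zero. The differential is
$$\delta c(f_1,\dots,f_j)=f_1c(f_2,\dots,f_j)+\sum_{i=1}^{j-1}(-1)^ic(\dots,f_if_{i+1},\dots)+(-1)^jc(f_1,\dots,f_{j-1})f_j .$$
The cohomology is $\mathrm{HML}^{*,-n}_{n\text{-sp}}(\Lambda)$. Dropping the condition on zero maps does not change it [BD].

Consider a complex in $\mathcal F$,
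$$P_0\xleftarrow{\lambda_1}P_1\xleftarrow{\lambda_2}\cdots\xleftarrow{\lambda_{n+2}}P_{n+2},\qquad \lambda_j\lambda_{j+1}=0. \tag{1}$$
Put
$$J=\lambda_1\circ[\Sigma^nP_{n+2},P_1]+[\Sigma^nP_{n+1},P_0]\circ\lambda_{n+2}\ \subseteq\ [\Sigma^nP_{n+2},P_0].$$
The value of a coboundary on (1) lies in $J$. The *evaluation* of a class $[c]$ of degree $n+2$ on (1) is the coset $c(\lambda_1,\dots,\lambda_{n+2})+J$.

Set $\sigma=(-1)^{n(n+3)/2}$. Let $M\xleftarrow{\lambda_0}P_0\xleftarrow{\lambda_1}\cdots$ be a resolution by objects of $\mathcal F$. As in [S, Construction 2.13], the *cup product* is
$$\mathrm{id}_M\cup[c]=\sigma\,[\lambda_0\,c(\lambda_1,\dots,\lambda_{n+2})]\in\mathrm{Ext}^{n+2}_\Lambda(M,M[-n]).$$

### Toda brackets

We use the definition by filtered objects [Sh, Appendix A], [S, Definition 4.4]. A *bracket datum* for (1) consists of the following.

* Distinguished triangles
$$F_{j-1}\to F_j\xrightarrow{p_j}\Sigma^{j-1}P_j\xrightarrow{\Sigma v_{j-1}}\Sigma F_{j-1}\qquad(1\le j\le n+1),$$
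with $F_0=0$, $F_1=P_1$ and $p_1=\mathrm{id}$.
* A further map $v_{n+1}\colon\Sigma^nP_{n+2}\to F_{n+1}$. We require $p_jv_j=\lambda_{j+1}$ for $1\le j\le n+1$.
* A map $e\colon F_{n+1}\to P_0$ that restricts to $\lambda_1$ on $F_1$.

The Toda bracket $\langle\lambda_1,\dots,\lambda_{n+2}\rangle$ is the set of all composites $e\,v_{n+1}$.

### Towers and the obstruction

A *tower* $W$ consists of free objects $X_0,\dots,X_{n+1}$, its *layers*, and distinguished triangles
$$\Sigma^{j-1}X_j\xrightarrow{a_j}W_{j-1}\xrightarrow{k_j}W_j\xrightarrow{q_j}\Sigma^jX_j\qquad(1\le j\le n+1),$$
where $W_0=X_0$. Put $q_0=\mathrm{id}$ and $d_j=q_{j-1}a_j\colon X_j\to X_{j-1}$. The $d_j$ form a complex.

A tower *over* a module $M$ has in addition a map $\epsilon\colon X_0\to M$ with $\epsilon d_1=0$. We say that the tower

* is *sparse* if all its layers are sparse;
* *presents* $M$ if $X_1\to X_0\to M\to0$ is exact;
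* is *exact* if $X_{n+1}\to\cdots\to X_0\to M\to0$ is exact.

If $W$ presents $M$, the equation $\eta\epsilon=k_j\cdots k_1$ defines a map $\eta\colon M\to\pi W_j$ for each $j\geq1$. We obtain an augmented complex
$$E(W)\colon\quad 0\to M[-n]\xrightarrow{\eta}(\pi W_n)[-n]\xrightarrow{q_n}X_n\xrightarrow{d_n}\cdots\xrightarrow{d_1}X_0\xrightarrow{\epsilon}M\to0,$$
with $X_j$ in degree $j$ and $M[-n]$ in degree $n+2$. If $W$ is exact, then so is $E(W)$, by Lemma 1 below. The *realizability obstruction* is the Yoneda class
$$\kappa_{n+2}(M)=\sigma\,[E(W)]\in \mathrm{Ext}^{n+2}_\Lambda(M,M[-n]). \tag{2}$$

This is the usual definition, written with cones instead of fibres. Indeed, put $Y_j=\Sigma^{-j}W_j$. Rotating the $j$th triangle once and desuspending it $j$ times gives the distinguished triangle
$$\Sigma^{-1}Y_{j-1}\xrightarrow{\alpha_j}Y_j\xrightarrow{q_j}X_j\xrightarrow{a_j}Y_{j-1},\qquad \alpha_j=(-1)^{j+1}k_j .$$
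So an exact tower is an $N$-exact $(n+1)$-Postnikov system [BKS, Appendix A], [S, Definition 3.3], together with a cone of its last map. The obstruction of that system is the extension $E(W)$ formed with $\alpha_n\cdots\alpha_1=\sigma k_n\cdots k_1$ in place of $k_n\cdots k_1$. This gives (2).

*Sign convention.* One can instead require $(q_j,a_j,\Sigma\alpha_j)$ to be distinguished, as in some passages of [S]. This multiplies $\kappa_{n+2}$ by $(-1)^n$. One must then take $\sigma=(-1)^{n(n+1)/2}$ both in (2) and in the cup product. Nothing else below changes.

### The theorem

**Theorem.** *There is a class $\gamma\in\mathrm{HML}^{n+2,-n}_{n\text{-sp}}(\Lambda)$, depending only on $(\mathcal C,N)$, with the following properties.*

**(A)** *For every complex (1), the evaluation of $\gamma$ equals the Toda bracket $\langle\lambda_1,\dots,\lambda_{n+2}\rangle$. In particular, the bracket is a nonempty coset of $J$.*

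**(B)** *Every sparse module $M$ has an exact tower, and $\kappa_{n+2}(M)$ is independent of the tower. If $M$ has a resolution by objects of $\mathcal F$, then $\mathrm{id}_M\cup\gamma=\kappa_{n+2}(M)$.*

**(C)** *Suppose the derived functor of a left Quillen functor between stable model categories sends $N$ to a compact object $N'$ and induces an isomorphism of their graded endomorphism rings. Then the classes of $N$ and $N'$ correspond. In particular, the class of a ring spectrum is invariant under weak equivalence.*

For $\mathcal C=\mathrm{Mod}\text{-}R$ this contains [S, Theorem 8.1].

## 3. Two lemmas on towers

For a tower $W$ and $j\ge2$, consider the condition

$(S_j)$  The map $a_j\colon X_j[j-1]\to\pi W_{j-1}$ is onto in all degrees $\equiv j-1$.

**Lemma 1.** *Let $W$ be a tower presenting a sparse module $M$.*

*(a) Let $1\le j\le n$. If $X_\bullet$ is exact at $X_1,\dots,X_j$, then*
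$$0\to M\xrightarrow{\eta}\pi W_j\xrightarrow{q_j}(\ker d_j)[j]\to0$$
*is exact. In particular, $E(W)$ is exact if $W$ is.*

*(b) If $W$ is exact, then $(S_j)$ holds for $2\le j\le n$.*

*(c) If $W$ is sparse and $(S_j)$ holds for $2\le j\le n+1$, then $W$ is exact.*

*Proof.* Inside $X_j$ we always have
$$\operatorname{im}d_{j+1}\subseteq\operatorname{im}q_j=\ker a_j\subseteq\ker d_j. \tag{3}$$

(a) By hypothesis, both inclusions in (3) are equalities. Since $k_j$ identifies $\operatorname{coker}a_j$ with $\ker q_j$, it remains to identify this cokernel with $M$. For $j=1$ this holds because $W$ presents $M$.

Let $j>1$. Since $\ker a_j=\ker d_j$, the map $q_{j-1}$ sends $\operatorname{im}a_j$ isomorphically onto $\operatorname{im}d_j=\ker d_{j-1}$. By induction the sequence for $j-1$ is exact, so $\pi W_{j-1}=\eta(M)\oplus\operatorname{im}a_j$. This proves (a).

Since $M$ is sparse, we also obtain, under the hypothesis of (a):
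$$\text{if } j<n,\text{ then }q_j\text{ is injective in degrees }\equiv j. \tag{4}$$
This holds trivially for $j=0$.

(b) Let $x\in\pi W_{j-1}$ have degree $\equiv j-1$. Then $q_{j-1}x$ lies in $\ker d_{j-1}=\operatorname{im}(q_{j-1}a_j)$. By (4), $x$ lies in $\operatorname{im}a_j$.

(c) We prove exactness at $X_j$ by induction on $j$, for $1\le j\le n$. As $X_j$ is sparse, $(S_{j+1})$ makes the first inclusion in (3) an equality. For the same reason, (4) for $q_{j-1}$ makes the last inclusion an equality. ∎

**Lemma 2.** *Let $M$ be sparse, let $V$ be a sparse tower presenting $M$, and let $W$ be any exact tower over $M$. There is a chain map $E(V)\to E(W)$ that is the identity on $M$ and on $M[-n]$.*

*Proof.* Let $P_j$ be the layers of $V$. Choose a map $g_0=\theta_0\colon P_0\to X_0$ over $M$.

Suppose $g_{j-1}\colon V_{j-1}\to W_{j-1}$ is given, with $1\le j\le n$. The map $g_{j-1}a_j\colon\Sigma^{j-1}P_j\to W_{j-1}$ has the form $a_j\theta_j$ for some $\theta_j\colon P_j\to X_j$. For $j=1$ this holds because $\epsilon$ kills the map. For $j\ge2$ it holds by Lemma 1(b). Complete $(\theta_j,g_{j-1})$ to a map of triangles by $g_j\colon V_j\to W_j$.

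Then $d_j\theta_j=\theta_{j-1}d_j$ and $q_ng_n=\theta_nq_n$. Also $g_nk_n\cdots k_1=k_n\cdots k_1\theta_0$, which gives $g_n\eta=\eta$. So $(\theta_0,\dots,\theta_n,g_n,\mathrm{id})$ is the required chain map. ∎

## 4. The natural extension and its class

### Attaching all cells

A *natural tower* is a functor from sparse modules to sequences of cofibrations in $\mathcal C$,
$$M\longmapsto\big(\ast=W_{-1}\to W_0(M)\to\cdots\to W_{n+1}(M)\big),$$
such that each $X_j=\Sigma^{-j}(W_j/W_{j-1})$ is sparse and free, together with a natural map $\epsilon\colon X_0(M)\to M$ satisfying $\epsilon d_1=0$. Here the cofibre triangles make $W(M)$ a tower, naturally in $M$.

A map of natural towers is a natural transformation compatible with $\epsilon$. A natural tower is *exact* if each $W(M)$ is exact. The constant functor $\ast$ is a natural tower, and so is the wedge of two natural towers.

**Lemma 3.** *Every natural tower $V$ maps to an exact natural tower $W$ with all $W_j(M)$ fibrant.*

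*Proof.* For each $r\in\mathbb Z$, fix a cofibrant model $S^r$ of $\Sigma^rN$ and a cofibration $S^r\to D^{r+1}$ with $D^{r+1}\simeq\ast$. Let $Y\to Y^{\mathrm f}$ be a functorial trivial cofibration to a fibrant object. Put
$$W_0(M)=\Big(V_0(M)\vee\bigvee_{r\equiv0}\ \bigvee_{m\in M_r}S^r\Big)^{\mathrm f}.$$
Extend the augmentation of $V$ by sending the generator indexed by $m$ to $m$. This gives a natural surjection $\epsilon$.

Suppose that $V_{j-1}\to W_{j-1}$ has been constructed, with $1\le j\le n+1$. Let $K_j(M)$ be the set of **all** pairs $(r,u)$ with $r\equiv j-1$ and $u\colon S^r\to W_{j-1}(M)$ a morphism in $\mathcal C$. For $j=1$, keep only the pairs with $\epsilon[u]=0$. A homomorphism $M\to M'$ acts on these sets by composition with $W_{j-1}(M)\to W_{j-1}(M')$, so $K_j$ is a functor. Hence the pushout
$$\begin{array}{ccc}
V_{j-1}\vee\bigvee_{K_j}S^r&\longrightarrow&W_{j-1}\\
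\downarrow&&\downarrow\\
V_j\vee\bigvee_{K_j}D^{r+1}&\longrightarrow&U_j
\end{array}$$
is a functor of $M$. Put $W_j=U_j^{\mathrm f}$.

The map $W_{j-1}\to W_j$ is a cofibration, with cofibre equivalent to $V_j/V_{j-1}\vee\bigvee_{K_j}\Sigma^{r+1}N$. So $X_j$ is sparse and free. By naturality of cofibre triangles, the image of $a_j$ in $\pi W_{j-1}$ is generated by the classes $[u]$ and the image coming from the map $a_j$ of $V$.

Since $W_{j-1}$ is fibrant, every element of $\pi_rW_{j-1}$ is represented by a morphism $u$. Thus $\operatorname{im}a_1=\ker\epsilon$, and $(S_j)$ holds for $2\le j\le n+1$. By Lemma 1(c), $W$ is exact. ∎

Taking $V=\ast$ shows that exact natural towers exist. Fix one, $W$, and put $E(M)=E(W(M))$. Let $I$ be the inclusion of sparse modules into all modules. We have obtained an exact sequence of functors
$$E\colon\quad0\to I[-n]\to E_{n+1}\to E_n\to\cdots\to E_0\to I\to0. \tag{5}$$
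The functors $E_j$ need not be additive.

### The cocycle

Let $\hat B_j(M)$ be the direct sum of one copy of $P_j$ for each string
$$M\xleftarrow{f_0}P_0\xleftarrow{f_1}\cdots\xleftarrow{f_j}P_j,\qquad P_i\in\mathcal F.$$
Write $[f_0|\cdots|f_j]x$ for the element $x\in P_j$ of that summand. The bar differential
$$\partial[f_0|\cdots|f_j]x=[f_0|\cdots|f_{j-1}]f_jx+\sum_{i=0}^{j-1}(-1)^{j-i}[\cdots|f_if_{i+1}|\cdots]x$$
and the augmentation $[f_0]x\mapsto f_0x$ make $\hat B$ a complex of functors over $I$. The summands with some $f_i=0$ form a subcomplex. Let $B$ be the quotient.

Let $T$ be a functor from sparse modules to modules. By the Yoneda lemma, natural maps $\phi\colon B_j\to T$ are exactly those of the form
$$\phi\big([f_0|\cdots|f_j]x\big)=T(f_0)\,c(f_1,\dots,f_j)\,x, \tag{6}$$
where the maps
$$c(f_1,\dots,f_j)\colon P_j\to\ker\big(T(P_0)\to T(0)\big)$$
vanish if some $f_i=0$ and are otherwise arbitrary. This kernel is a direct summand of $T(P_0)$, naturally in $T$, so it is exact in $T$. As $P_j$ is free, $B_j$ is a projective functor.

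For $T=I[-n]$, formula (6) identifies natural maps $B_j\to T$ with the $j$-cochains of Section 2. Precomposition with $\partial\colon B_j\to B_{j-1}$ becomes $(-1)^j\delta$.

By the comparison theorem there is a chain map $\phi\colon B\to E$ over $I$, unique up to homotopy. Its top component $B_{n+2}\to I[-n]$ is therefore a cocycle $c$, unique up to coboundaries.

**Definition.** $\gamma=[c]\in \mathrm{HML}^{n+2,-n}_{n\text{-sp}}(\Lambda)$.

## 5. Proof of the theorem

### Independence of choices, and (C)

A map of exact natural towers induces a map of the extensions (5) that is the identity at both ends. Composing $\phi$ with it leaves the top component unchanged, so the two towers give the same class. Any two exact natural towers $W$ and $W'$ map to a third, by Lemma 3 applied to $W\vee W'$. Hence $\gamma$ depends only on $(\mathcal C,N)$.

Let $L$ be a left Quillen functor as in (C). It preserves cofibrations, sums and cofibre triangles. So $LW$ is a natural tower with the same complex of layers as $W$, and is therefore exact. The functor $L$ induces a natural map $E(W)\to E(LW)$ that is the identity at both ends, so the classes agree. For a weak equivalence $R\to R'$ of ring spectra, take $L=-\wedge_RR'$. This proves (C).

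### Proof of (B)

The tower $W(M)$ is sparse and exact. By Lemma 2, its extension maps to that of any other exact tower over $M$, by the identity at both ends. So $\kappa_{n+2}(M)$ exists, is unique, and equals $\sigma[E(M)]$.

Now let $M\xleftarrow{\lambda_0}P_0\xleftarrow{\lambda_1}\cdots$ be any augmented complex with $M$ sparse and all $P_j$ in $\mathcal F$. The maps
$$P_j\to B_j(M),\qquad x\mapsto[\lambda_0|\cdots|\lambda_j]x,$$
form a chain map, since every term of $\partial$ except the first contains a zero map. Composing with $\phi$ and using (6) gives:

$(\ast)$  *There is a chain map $P_\bullet\to E(M)$ over $M$ whose component in degree $n+2$ is $\lambda_0\,c(\lambda_1,\dots,\lambda_{n+2})$.*

If $P_\bullet$ is a resolution, the top component of such a chain map represents the Yoneda class of $E(M)$. Therefore
$$\mathrm{id}_M\cup\gamma=\sigma[E(M)]=\kappa_{n+2}(M).$$
This proves (B).

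### Proof of (A)

Fix a complex (1), and let $\lambda_0\colon P_0\to M$ be the cokernel of $\lambda_1$.

**Lemma 4.** *The bracket $\langle\lambda_1,\dots,\lambda_{n+2}\rangle$ is nonempty and closed under adding elements of $J$. For each element $t$ of the bracket, there is a chain map $P_\bullet\to E(M)$ over $M$ whose component in degree $n+2$ is $\lambda_0t$.*

*Proof. The bracket is nonempty.* Start with $F_1=P_1$, $v_1=\lambda_2$ and $e_1=\lambda_1$. For $2\le j\le n+1$, the map $v_{j-1}$ determines a triangle defining $F_j$. We construct $v_j$ and an extension $e_j\colon F_j\to P_0$ of $e_{j-1}$.

The obstruction to lifting $\lambda_{j+1}$ through $p_j$ is
$$v_{j-1}\lambda_{j+1}\colon\Sigma^{j-1}P_{j+1}\to\Sigma F_{j-1}.$$
Its composite with $p_{j-1}$ is $\lambda_j\lambda_{j+1}=0$, so it factors through $\Sigma F_{j-2}$. The module $\pi\Sigma F_{j-2}$ is concentrated in degrees $\equiv1,\dots,j-2$. None of these is $\equiv j-1$, because $j-1\le n$. So the obstruction vanishes and $v_j$ exists.

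The obstruction to extending $e_{j-1}$ is $e_{j-1}v_{j-1}\colon\Sigma^{j-2}P_j\to P_0$. For $j=2$ it is $\lambda_1\lambda_2=0$. For $j>2$ it vanishes because $0<j-2<n$. Take $e=e_{n+1}$.

*The bracket is closed under $J$.* Given a bracket datum, let $i\colon F_1\to F_{n+1}$ be the structure map. Note that $p_{n+1}i=0$. For $x\colon\Sigma^nP_{n+2}\to P_1$ and $y\colon\Sigma^nP_{n+1}\to P_0$, replace $v_{n+1}$ by $v_{n+1}+ix$ and $e$ by $e+yp_{n+1}$. This is again a bracket datum, and its value has changed by $\lambda_1x+y\lambda_{n+2}$.

*The chain map.* Let $t=e\,v_{n+1}$ come from any bracket datum, and let $e_j$ be the restriction of $e$ to $F_j$. Choose distinguished triangles
$$F_j\xrightarrow{e_j}P_0\xrightarrow{s_j}V_j\xrightarrow{w_j}\Sigma F_j\qquad(0\le j\le n+1),$$
with $V_0=P_0$ and $s_0=\mathrm{id}$. The octahedral axiom for $F_{j-1}\to F_j\to P_0$ gives distinguished triangles
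$$\Sigma^{j-1}P_j\xrightarrow{a_j}V_{j-1}\xrightarrow{k_j}V_j\xrightarrow{q_j}\Sigma^jP_j$$
with
$$q_j=p_jw_j,\qquad w_{j-1}a_j=v_{j-1},\qquad a_jp_j=s_{j-1}e_j,\qquad k_js_{j-1}=s_j .$$
Thus $a_1=\lambda_1$, and $q_{j-1}a_j=p_{j-1}v_{j-1}=\lambda_j$ for $j\ge2$. So $V$ is a sparse tower presenting $M$, with $d_j=\lambda_j$. Moreover,
$$a_{n+1}\lambda_{n+2}=a_{n+1}p_{n+1}v_{n+1}=s_n\,e\,v_{n+1}=k_n\cdots k_1t=\eta\lambda_0t .$$
These equations say that $(\mathrm{id},\dots,\mathrm{id},a_{n+1},\lambda_0t)$ is a chain map $P_\bullet\to E(V)$. Compose it with the map $E(V)\to E(M)$ of Lemma 2. ∎

Let $t$ lie in the bracket, and write $c=c(\lambda_1,\dots,\lambda_{n+2})$. By the comparison theorem, the chain maps of $(\ast)$ and of Lemma 4 are homotopic. Since $E(M)$ vanishes above degree $n+2$, this gives
$$\lambda_0(t-c)=y\lambda_{n+2}\qquad\text{for some }y\colon P_{n+1}\to M[-n].$$
Lift $y$ to $y'\colon P_{n+1}\to P_0[-n]$. Then $\lambda_0$ kills $t-c-y'\lambda_{n+2}$, so this map factors through $\lambda_1$. Hence $t\in c+J$.

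The bracket is nonempty and closed under $J$, so it equals $c+J$. This proves (A) and completes the proof of the theorem. ∎

**Remark.** Finite generation was never used. The same proof applies with $\mathcal F$ replaced by any small full subcategory of sparse free modules containing $0$. The one extension (5) serves for all such subcategories.

## 6. Complement: agreement with Sagave's class

Properties (A) and (B) need not characterize a cohomology class. We therefore check that $\gamma$ is the invariant studied in the rest of [S], in particular in its results on $k$-invariants and $K$-theory. This section is not needed for the theorem.

**Proposition 5.** *Let $\mathcal C$ be a stable topological model category. Then $\gamma$ is the class of [S, Construction 5.7], up to a universal sign that can be absorbed into the orientation of the cube used there.*

*Proof.* We recall that construction. Represent the objects of $\mathcal F$ by cofibrant and fibrant objects. Sagave chooses cubes
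$$b(f_1,\dots,f_j)\colon[0,1]^{j-1}\to\mathrm{Map}(P_j,P_0)\qquad(1\le j\le n+1),$$
with $b(f)$ representing $f$. They obey two *face rules*:

* the face $t_i=1$ is $b(\dots,f_if_{i+1},\dots)$;
* the face $t_i=0$ is $b(f_1,\dots,f_i)\circ b(f_{i+1},\dots,f_j)$.

For $j=n+2$ these rules define a map on the boundary of the cube. Its class is Sagave's cocycle $c_S(f_1,\dots,f_{n+2})$.

Here the *class* of a map from a topological $m$-sphere $S$ to $\mathrm{Map}(P,Y)$ is the composite $\Sigma^mP\to S_+\wedge P\to Y$. The first arrow is the stable fundamental class, that is, the fibre of $S_+\wedge P\to P$. For fibrant $Y$, the class vanishes exactly when the map extends over the disc.

Take $W$ fibrant as in Lemma 3. For $0\le j\le n$ we construct cubes
$$h(f_0,\dots,f_j)\colon[0,1]^j\to\mathrm{Map}(P_j,W_j(M)),$$
natural in $M$. They are to obey the same face rules, with $h$ in place of $b$ on the string containing $f_0$. By naturality it suffices to choose them for $f_0=\mathrm{id}$.

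Let $h(\mathrm{id}_P)$ represent a section of $\epsilon$. Suppose the cubes of dimension less than $j$ are given, where $1\le j\le n+1$. The face rules agree on intersections by associativity. They define a map from the boundary of $[0,1]^j$ to $\mathrm{Map}(P_j,W_{j-1}(M))$, with class
$$z_j\colon\Sigma^{j-1}P_j\to W_{j-1}(M).$$
For $j\le n$ this class dies in $W_j(M)$: use $\epsilon z_1=0$ if $j=1$, and $(S_j)$ otherwise. So the cube can be filled.

Modulo $W_{j-1}$, the filling gives a map $\psi_j\colon P_j\to X_j(M)$ with $a_j\psi_j=\pm z_j$. Put
$$\psi_0=h(f_0),\qquad\psi_{n+1}=z_{n+1},\qquad\psi_{n+2}=f_0\,c_S(f_1,\dots,f_{n+2}).$$
These are natural maps $\psi_j\colon\hat B_j\to E_j$. We claim that they commute with the differentials, up to signs depending only on $j$ and $n$.

Let $1\le j\le n+1$. The differential of $E$ sends $\psi_j$ to $\pm q_{j-1}z_j$. The $(j-2)$-skeleton of the cube and the faces $t_i=0$ with $i<j$ land in $W_{j-2}$. So $q_{j-1}z_j$ is the signed sum of the contributions of the faces $t_j=0$ and $t_1=1,\dots,t_j=1$. Their incidence signs are $(-1)^j$ times the signs in $\partial$. The sum is therefore $\pm\psi_{j-1}\partial$.

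Let $j=n+2$. The face rules define a map from the $n$-skeleton of $[0,1]^{n+2}$ to $\mathrm{Map}(P_{n+2},W_n(M))$. By the homotopy addition theorem, the signed sum of the classes of the boundaries of the facets is zero. The facets $t_i=0$ with $2\le i\le n+1$ are filled by composites $h\circ b$, and contribute zero. The facet $t_1=0$ contributes $\pm\eta\psi_{n+2}$. The remaining facets contribute $\pm\psi_{n+1}\partial$. This proves the claim.

After adjusting signs, $\psi$ is a chain map $\hat B\to E$ over $I$. The $\hat B_j$ are projective by the Yoneda lemma, so $\psi$ is homotopic to the composite $\hat B\to B\xrightarrow{\phi}E$. Hence $c$ and $\pm c_S$ are cohomologous in the unnormalized complex. By [BD] they define the same Mac Lane class. ∎

## References

[BD] H.-J. Baues and W. Dreckmann, *The cohomology of homotopy categories and the general linear group*, K-Theory 3 (1989), 307–338.

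[BKS] D. Benson, H. Krause and S. Schwede, *Realizability of modules over Tate cohomology*, Trans. Amer. Math. Soc. 356 (2004), 3621–3668.

[BM] H.-J. Baues and F. Muro, *The homotopy category of pseudofunctors and translation cohomology*, J. Pure Appl. Algebra 211 (2007), 821–850.

[GH] G. Granja and S. Hollander, *Realizing modules over the homology of a DGA*, arXiv:0708.2235.

[H] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[JP] M. Jibladze and T. Pirashvili, *Cohomology of algebraic theories*, J. Algebra 137 (1991), 253–296.

[Mu] F. Muro, *The first obstructions to enhancing a triangulated category*, arXiv:1803.02464.

[S] S. Sagave, *Universal Toda brackets of ring spectra*, Trans. Amer. Math. Soc. 360 (2008), 2767–2808; arXiv:math/0611808.

[Sh] B. Shipley, *An algebraic model for rational $S^1$-equivariant stable homotopy theory*, Q. J. Math. 53 (2002), 87–110.

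[St] C. R. Stover, *A van Kampen spectral sequence for higher homotopy groups*, Topology 29 (1990), 9–26.

[W] C. Weibel, *An Introduction to Homological Algebra*, Cambridge Univ. Press, 1994.
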